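\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\bOm}{\overline\Omega}
\newcommand{\iom}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\Tm}{T_{\max,\varepsilon}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}

\begin{document}
\title{\bf A short proof of large-data existence and boundedness for doubly degenerate chemotaxis-consumption systems}
\author{Claude}
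\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the no-flux problem for
\[
u_t=\na\cdot(u^{m-1}v\na u)-\na\cdot(f(u)v\na v)+\ell uv,\qquad v_t=\Delta v-uv
\]
in a smooth bounded convex domain $\Om\subset\R^n$, $n\le2$, where $f(s)$ grows at most like $s^\alpha$. We give a short proof of the existence theorems of D.~Wu (arXiv:2409.02741). It yields global bounded weak solutions for every $m\ge1$, provided that $\alpha\le m$ if $n=1$ and $\alpha<m$ if $n=2$. These solutions are classical when the initial data are positive. The proof rests on one observation: if $u$ is truncated at a small multiple of $|\na\ln v|^2$, the growth of $\iom v|\na\ln v|^{2k}$ is seen to be controlled by $\iom u^{k-2}v|\na u|^2$ for every $k\ge2$. A single testing procedure then replaces the entropy estimate, the bootstrap and the case distinctions in $m$ of the earlier proofs.

\noindent\textbf{AMS (2020) Subject Classification}: 35K65; 92C17; 35A01
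\end{abstract}

\section{Introduction}
Colonies of \textit{Bacillus subtilis} form branching patterns on agar that is poor in nutrient. Kawasaki et al.\ \cite{Kaw} modelled this by letting the diffusivity of the bacterial density $u$ vanish together with $u$ and with the nutrient concentration $v$. Leyva et al.\ \cite{Ley} added a taxis term and arrived at the case $m=2$, $f(u)=\chi u^2$ of
\begin{equation}\label{s}
\begin{cases}
u_t=\na\cdot(u^{m-1}v\na u)-\na\cdot(f(u)v\na v)+\ell uv,&x\in\Om,\ t>0,\\
v_t=\Delta v-uv,&x\in\Om,\ t>0,\\
(u^{m-1}v\na u-f(u)v\na v)\cdot\nu=\na v\cdot\nu=0,&x\in\p\Om,\ t>0,\\
u(x,0)=u_0(x),\quad v(x,0)=v_0(x),&x\in\Om.
\end{cases}
\end{equation}

For $m=2$ and $f(u)=\chi u^\alpha$, global weak solutions with large data were first constructed on intervals for $\alpha=2$ (\cite{W21}, \cite{LW}). In convex planar domains, Li \cite{Li} treated $1<\alpha<\frac32$, Winkler \cite{W24} obtained bounded solutions for $\alpha<2$, and Zhang and Li \cite{ZL1} reached $\alpha=2$. For higher dimensions see \cite{Le1}, \cite{Le2} and the references there. General $m\in[1,4)$ and general $f$ were considered by Wu \cite{Wu1}, whose two theorems are the subject of this paper. The planar $L^p$ bounds of \cite{Wu1} were improved to $L^\infty$ bounds in \cite{Wu2}, and the particular choice $f(u)=u^m$ was studied in \cite{ZL2}.

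These proofs proceed in stages. They start from an estimate of low order, which in \cite{Wu1} involves $\pm\iom u^{3-m}$, $\iom u\ln u$ or $-\iom\ln u$, depending on $m$. The integrability of $u$ is then raised in one or more further steps. Bounds in $L^\infty$ come from a Moser iteration, which on intervals is preceded in \cite{LW} and \cite{Wu1} by a Harnack inequality and a change of the time variable. Our aim is to show that one can start at a high exponent right away, by an argument that is the same for all $m$ and, up to three lines, for both dimensions.

We assume that $m\ge1$ and $\ell\ge0$, and that $f\in C^1([0,\infty))$ satisfies
\begin{equation}\label{f}
|f(s)|\le C_fs^{\sigma}\quad\text{for }0\le s\le1,\qquad |f(s)|\le C_fs^\alpha\quad\text{for }s\ge1,\qquad \sigma:=\max\Big\{1,\frac{m-1}2\Big\},
\end{equation}
with some $C_f>0$ and $\alpha\ge0$. Given $K>0$, we consider initial data such that
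\begin{equation}\label{data}
\begin{cases}
u_0,v_0\in W^{1,\infty}(\Om),\quad u_0\ge0\text{ and }v_0>0\text{ in }\bOm,\\
\|u_0\|_{L^\infty(\Om)}+\|v_0\|_{L^\infty(\Om)}+\|\na\ln v_0\|_{L^\infty(\Om)}\le K.
\end{cases}
\end{equation}
The solution concept is that of \cite{Wu1}.

\begin{Definition}\label{de}
Let $u\in L^1_{loc}(\bOm\times[0,\infty))$ and $v\in L^\infty_{loc}(\bOm\times[0,\infty))\cap L^1_{loc}([0,\infty);W^{1,1}(\Om))$ be nonnegative, with $u^mv$, $u^m\na v$ and $f(u)v\na v$ locally integrable in $\bOm\times[0,\infty)$. Then $(u,v)$ is a \emph{global weak solution} of \eqref{s} if
\begin{equation}\label{w1}
-\int_0^\infty\!\!\iom u\varphi_t-\iom u_0\varphi(\cdot,0)
=\int_0^\infty\!\!\iom\Big\{\frac{u^m}m(\na v\cdot\na\varphi+v\Delta\varphi)+f(u)v\na v\cdot\na\varphi+\ell uv\varphi\Big\}
\end{equation}
for all $\varphi\in C_0^\infty(\bOm\times[0,\infty))$ with $\p_\nu\varphi=0$ on $\p\Om\times(0,\infty)$, and
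\begin{equation}\label{w2}
\int_0^\infty\!\!\iom v\varphi_t+\iom v_0\varphi(\cdot,0)=\int_0^\infty\!\!\iom\big\{\na v\cdot\na\varphi+uv\varphi\big\}
\end{equation}
for all $\varphi\in C_0^\infty(\bOm\times[0,\infty))$.
\end{Definition}

On intervals we prove the following.

\begin{Theorem}\label{th1}
Let $\Om\subset\R$ be a bounded open interval, $m\ge1$ and $\ell\ge0$, and let $f\in C^1([0,\infty))$ satisfy \eqref{f} with $0\le\alpha\le m$. For each $K>0$ there is $C(K)>0$ such that, whenever \eqref{data} holds, \eqref{s} has a global weak solution with $u,v\in C^0(\bOm\times[0,\infty))$, $v>0$ and
\begin{equation}\label{bound}
\|u(\cdot,t)\|_{L^\infty(\Om)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Om)}\le C(K)\qquad\text{for all }t>0.
\end{equation}
If $u_0>0$ in $\bOm$, then $u>0$, both components belong to $C^{2,1}(\bOm\times(0,\infty))$, and the solution is classical.
\end{Theorem}

In the plane only the endpoint $\alpha=m$ is lost.

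\begin{Theorem}\label{th2}
Let $\Om\subset\R^2$ be a bounded convex domain with smooth boundary, $m\ge1$ and $\ell\ge0$, and let $f\in C^1([0,\infty))$ satisfy \eqref{f} with $0\le\alpha<m$. Then all conclusions of Theorem \ref{th1} hold.
\end{Theorem}

\begin{Remark}
These statements contain Theorems 1.1 and 1.2 of \cite{Wu1}. There $f\ge0$, and either
\begin{itemize}
\item $1\le m<2$ and $f(s)\le C_fs(s+1)^{\alpha-1}$ with $m-1\le\alpha\le m$, or
\item $2\le m<4$ and $f(s)\le C_fs^\alpha$ with $m-1\le\alpha\le\frac m2+1$.
\end{itemize}
The inequalities for $\alpha$ are strict if $n=2$. For $m\ge3$ it is assumed that $u_0>0$, and a classical solution is asserted. In the first case $\sigma=1$, and \eqref{f} holds with $4C_f$ in place of $C_f$. In the second case \eqref{f} holds because $\sigma\le m-1\le\alpha$, and $\alpha$ is admissible because $\frac m2+1\le m$. The restrictions $m<4$ and $\alpha\le\frac m2+1$ thus turn out to be unnecessary under \eqref{f}.
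\end{Remark}

\begin{Remark}
Like \cite{Wu1}, we do not treat $\alpha=m$ in the plane. The results of \cite{ZL1} and \cite{ZL2} on this endpoint use a cancellation specific to $f(u)=\chi u^m$.
\end{Remark}

To explain the proof, write $z:=|\na\ln v|^2$. We use the functional $\iom vz^k=\iom v^{1-2k}|\na v|^{2k}$ of Winkler \cite{W22a}. For large $k$ it is usually estimated by moving all derivatives away from $u$, which gives
\[
\frac d{dt}\iom vz^k+c\iom vz^{k+1}\le C\iom u^{k+1}v.
\]
If only the mass of $u$ is known to be bounded, the planar Sobolev inequality bounds the right-hand side in terms of $\iom u^{k-2}v|\na u|^2$ and of $\iom vz^{k+1}$ itself, with no small factor. This circle is the reason for the preliminary stages described above. We show instead that
\begin{equation}\label{key0}
\frac d{dt}\iom vz^k+c\iom vz^{k+1}\le C\iom u^{k-2}v|\na u|^2\qquad\text{for every }k\ge2.
\end{equation}
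The case $k=2$ is known (\cite{Li}, \cite[Lemma 2.3]{Wu1}), and it is what dictates the exponent $3-m$ in \cite{Wu1}. To our knowledge the case $k>2$ is new. We obtain it by integrating by parts only in the portion $\min\{u,\lambda z\}$ of $u$, with $\lambda$ small (Lemma \ref{key}).

The right-hand side of \eqref{key0} is the dissipation produced by $\iom u^{k-m+1}$. One test therefore bounds $\int_0^\infty\!\iom(u+z)^{k+1}v$ (Lemma \ref{st}), and the level set method of De Giorgi and Stampacchia \cite{St}, applied to the measure $v\,dx\,dt$, turns this into an $L^\infty$ bound (Lemma \ref{inf}). That such space-time bounds on $z$ can compensate for the weight $v$ in an iteration was observed by Winkler \cite{W24} in the setting of Moser's method. Section 4 is regularity theory, and its first lemma follows \cite{W22b} and \cite{Wu1}.

\section{Some preliminaries}
From now on the hypotheses of Theorem \ref{th1} or Theorem \ref{th2} are in force, \eqref{data} holds, and we fix
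\[
k:=6m+2.
\]
For $\e\in(0,1)$, mollification and a partition of unity on $(0,\infty)$ provide $f_\e\in C^\infty((0,\infty))$ with
\[
|f_\e(s)-f(s)|+|f_\e'(s)-f'(s)|\le\e\min\{1,s^\sigma\}\qquad\text{for all }s>0.
\]
Thus $f_\e$ satisfies \eqref{f} with $C_f+1$ in place of $C_f$. We consider
\begin{equation}\label{s1}
\begin{cases}
u_{\e t}=\na\cdot(u_\e^{m-1}v_\e\na u_\e)-\na\cdot(f_\e(u_\e)v_\e\na v_\e)+\ell u_\e v_\e,&x\in\Om,\ t>0,\\
v_{\e t}=\Delta v_\e-u_\e v_\e,&x\in\Om,\ t>0,\\
\p_\nu u_\e=\p_\nu v_\e=0,&x\in\p\Om,\ t>0,\\
u_\e(x,0)=u_0(x)+\e,\quad v_\e(x,0)=v_0(x),&x\in\Om.
\end{cases}
\end{equation}

\begin{Lemma}\label{loc}
There exist $\Tm\in(0,\infty]$ and positive functions $u_\e,v_\e\in C^0([0,\Tm);W^{1,2k}(\Om))\cap C^\infty(\bOm\times(0,\Tm))$ which solve \eqref{s1}. If $\Tm<\infty$, then
\begin{equation}\label{ext}
\|u_\e\|_{W^{1,2k}(\Om)}+\|v_\e\|_{W^{1,2k}(\Om)}+\|1/u_\e\|_{L^\infty(\Om)}+\|1/v_\e\|_{L^\infty(\Om)}\quad\text{is unbounded as }t\nearrow\Tm.
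\end{equation}
Moreover,
\begin{equation}\label{basic}
v_\e\le K,\qquad \iom u_\e(\cdot,t)\le(K+1+\ell K)|\Om|,\qquad \int_0^{\Tm}\!\!\iom u_\e v_\e\le K|\Om|.
\end{equation}
\end{Lemma}
\begin{proof}
On the state space $(0,\infty)^2$ the coefficients are smooth, the diffusion matrix is triangular with positive diagonal, and the boundary conditions are equivalent to the conormal ones. Existence and \eqref{ext} are therefore given by Amann's theorem on normally parabolic systems \cite{Am}. The bounds \eqref{basic} follow from the maximum principle and from $\frac d{dt}\iom(u_\e+\ell v_\e)=0$ and $\frac d{dt}\iom v_\e=-\iom u_\e v_\e$.
\end{proof}

Convexity enters through the fact that $\p_\nu|\na h|^2\le0$ on $\p\Om$ whenever $h\in C^2(\bOm)$ and $\p_\nu h=0$ on $\p\Om$ (\cite{Lions}). In particular, the Neumann heat semigroup satisfies the first of the estimates
\begin{equation}\label{sg}
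\|\na e^{t\Delta}\varphi\|_{L^\infty(\Om)}\le\|\na\varphi\|_{L^\infty(\Om)},\qquad
\|\na e^{t\Delta}\varphi\|_{L^\infty(\Om)}\le C(1+t^{-1/2})e^{-\lambda_1t}\|\varphi\|_{L^\infty(\Om)}.
\end{equation}
The second, with some $\lambda_1>0$, is in \cite[Lemma 1.3]{W10}.

In Section 4 we use the linear $L^q$ and Schauder estimates for the Neumann problem (\cite{LSU}, \cite{Lb}), and the following three classical results. They concern solutions, smooth for $t>0$, of
\begin{equation}\label{lin}
w_t=\na\cdot(A\na w+F)+G\quad\text{in }\Om\times(0,T),\qquad (A\na w+F)\cdot\nu=0\quad\text{on }\p\Om\times(0,T),
\end{equation}
with $T<\infty$. In each of them, the resulting H\"older exponent and norm depend only on $\Om$, $T$ and the parameters and bounds named.
\begin{itemize}
\item[(R1)] Let $\beta\ge0$, $0<w\le L$, $L^{-1}w^\beta\le A\le Lw^\beta$, $|F|\le Lw^{\beta/2}$ and $|G|\le L$. If $w$ is continuous up to $t=0$ and $\|w(\cdot,0)\|_{W^{1,\infty}(\Om)}\le L$, then $w$ is H\"older continuous in $\bOm\times[0,T)$ (\cite[Theorem 1.3 and Remark 1.4]{PV}).
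\item[(R2)] If $L^{-1}\le A\le L$, $w$ and $G$ are bounded, and $A$ and $F$ are H\"older continuous, then $\na w$ is H\"older continuous in $\bOm\times[\tau,T)$ for each $\tau>0$ (\cite{La}).
\item[(R3)] If $L^{-1}\le A\le L$ and $w,F,G\in L^q(\Om\times(0,T))$ with $q>n+2$, then $w$ is H\"older continuous in $\bOm\times[\tau,T)$ for each $\tau>0$ (\cite[Chapter VI]{Lb}).
\end{itemize}

\section{Uniform boundedness of $u_\e$ when $n\le2$}
In this section we write $u,v,f$ for $u_\e,v_\e,f_\e$, and $t$ ranges over $(0,\Tm)$. Constants depend only on $K,\Om,m,\alpha,C_f,\ell$ and on the parameters indicated, and never on $\e$ or $t$. We set
\[
z:=|\na\ln v|^2,\qquad \cD:=\iom u^{k-2}v|\na u|^2,\qquad \cX:=\iom u^{k+1}v,\qquad \cZ:=\iom z^{k+1}v.
\]

\subsection{The crucial estimates}
We begin with \eqref{key0}. Its proof uses only the second equation in \eqref{s1} and the fact that $k\ge2$. Inequalities \eqref{k1} and \eqref{k3} below are due to Winkler \cite{W22a}; we include short derivations.

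\begin{Lemma}\label{key}
With $N:=2k+2$ we have
\[
\frac d{dt}\iom vz^k+\frac k{N^2}\,\cZ\le C\cD.
\]
\end{Lemma}
\begin{proof}
Put
\[
h:=\ln v,\qquad Y:=vz^{k-1}\na h,\qquad \cB:=\iom vz^{k-1}|D^2h|^2,\qquad \cP:=\iom vz^k|D^2h|,
\]
and let $\mathcal L:=\p_t-\Delta-2\na h\cdot\na$. From $h_t=\Delta h+z-u$ we get $\mathcal Lz=-2|D^2h|^2-2\na h\cdot\na u$. Since $s\mapsto s^k$ is convex,
\[
(\p_t-\Delta)(vz^k)=v\mathcal L(z^k)-uvz^k\le kvz^{k-1}\mathcal Lz.
\]
On $\p\Om$ we have $\p_\nu(vz^k)=kvz^{k-1}\p_\nu z\le0$, so that an integration gives
\begin{equation}\label{k1}
\frac d{dt}\iom vz^k+2k\cB\le-2k\iom Y\cdot\na u.
\end{equation}
Next, $|\na z|\le2\sqrt z\,|D^2h|$ and $|\Delta h|\le2|D^2h|$ imply
\begin{equation}\label{k2}
|\na\cdot Y-vz^k|\le2k\,vz^{k-1}|D^2h|\qquad\text{and}\qquad|Y\cdot\na z|\le2vz^k|D^2h|.
\end{equation}
As $Y\cdot\nu=0$, we have $\iom\na\cdot(zY)=0$, and hence $\cZ\le N\cP$ by \eqref{k2}. Together with $\cP^2\le\cZ\cB$ this shows that
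\begin{equation}\label{k3}
\cZ\le N\cP\le N^2\cB.
\end{equation}

Now let $\lambda:=1/(8N^2)$ and split $u=\min\{u,\lambda z\}+(u-\lambda z)_+$. We integrate by parts in the first summand only:
\[
-\iom Y\cdot\na u=\iom\min\{u,\lambda z\}\,\na\cdot Y+\lambda\int_{\{u>\lambda z\}}Y\cdot\na z-\int_{\{u>\lambda z\}}Y\cdot\na u.
\]
By \eqref{k2} and \eqref{k3}, the first two terms on the right add up to at most
\[
\lambda(\cZ+2k\cP)+2\lambda\cP\le2\lambda N^2\cB=\tfrac14\cB.
\]
On $\{u>\lambda z\}$ we have
\[
|Y|=vz^{\frac{k+1}2}z^{\frac{k-2}2}\le\lambda^{1-\frac k2}\,vz^{\frac{k+1}2}u^{\frac{k-2}2},
\]
so the third term is at most $\lambda^{1-\frac k2}\sqrt{\cZ\cD}\le\frac14\cB+N^2\lambda^{2-k}\cD$. Thus \eqref{k1} becomes
\[
\frac d{dt}\iom vz^k+k\cB\le2kN^2\lambda^{2-k}\cD,
\]
and \eqref{k3} finishes the proof.
\end{proof}

The next inequality is a variant of \cite[Lemma 6.1]{ZL1}, with the same proof.

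\begin{Lemma}\label{sob}
Let $a>0$ and $b\ge2$. Every nonnegative $\varphi\in W^{1,\infty}(\Om)$ satisfies
\[
\iom\varphi^{a+b}v\le C(a,b)\Big\{\iom\varphi^a\Big\}\cdot\iom\Big(\varphi^{b-2}|\na\varphi|^2+\varphi^b(1+z)\Big)v.
\]
\end{Lemma}
\begin{proof}
For $\rho:=\varphi^{\frac{a+b}2}\sqrt v$ we have
\[
\rho+|\na\rho|\le C(a,b)\,\varphi^{\frac a2}\cdot\Big(\varphi^{\frac b2-1}|\na\varphi|+\varphi^{\frac b2}(1+\sqrt z)\Big)\sqrt v.
\]
Apply the embedding $W^{1,1}(\Om)\hookrightarrow L^2(\Om)$, valid for $n\le2$, and the Cauchy--Schwarz inequality.
\end{proof}

Combined with the mass bound, it controls the powers of $u$ that will occur.

\begin{Lemma}\label{pow}
We have
\begin{equation}\label{p1}
\cX\le C\Big(\cD+\cZ+\iom uv\Big).
\end{equation}
If $1\le s<k+1$, or if $s=k+1$ and $n=1$, then for each $\eta>0$
\begin{equation}\label{p2}
\iom u^sv\le\eta(\cD+\cZ)+C(\eta,s)\iom uv.
\end{equation}
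\end{Lemma}
\begin{proof}
Lemma \ref{sob} with $(a,b)=(1,k)$, \eqref{basic} and Young's inequality give
\[
\cX\le C\cD+C\iom u^k(1+z)v\le C\cD+\tfrac12\cX+C\cZ+C\iom uv,
\]
which is \eqref{p1}. For $1\le s<k+1$ and any $\delta>0$ we have $u^s\le\delta u^{k+1}+C(\delta,s)u$, so \eqref{p2} follows. If $n=1$, then \eqref{basic}, the embedding $W^{1,1}(\Om)\hookrightarrow L^\infty(\Om)$ and Young's inequality give
\[
\cX\le C\|u^kv\|_{L^\infty(\Om)}\le C\iom\big(u^{k-1}|u_x|+u^k\sqrt z+u^k\big)v\le\frac\eta2(\cD+\cZ)+C(\eta)\iom\Big(u^k+u^{k+\frac k{2k+1}}\Big)v.
\]
Both exponents in the last integral are below $k+1$, so the case already proved applies.
\end{proof}

\subsection{A uniform space-time bound}
One test of the first equation now closes the estimates.

\begin{Lemma}\label{st}
We have
\[
\int_0^{\Tm}\!\!\iom(u+z)^{k+1}v\le C.
\]
\end{Lemma}
\begin{proof}
Let $p:=k-m+1\in(1,k]$. We multiply the first equation in \eqref{s1} by $\frac{u^{p-1}}{p-1}$ and use Young's inequality and $|\na v|^2\le K^2z$ to obtain
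\begin{equation}\label{t1}
\frac1{p(p-1)}\frac d{dt}\iom u^p+\frac12\cD\le\frac{K^2}2\iom u^{k-2m}f^2(u)\,zv+\frac\ell{p-1}\iom u^pv.
\end{equation}
Since $k-2m\ge1$, \eqref{f} shows that $u^{k-2m}f^2(u)\le C(u+u^j)$ with $j:=k-2(m-\alpha)\in[1,k]$. For any $\eta>0$, the right-hand side of \eqref{t1} is therefore at most
\[
\eta\cZ+C(\eta)\iom\Big(u^{\frac{k+1}k}+u^{\frac{j(k+1)}k}+u^p\Big)v.
\]
The three exponents lie in $[1,k+1)$, except that the second equals $k+1$ when $\alpha=m$, in which case $n=1$. By \eqref{p2}, this expression is bounded by $2\eta(\cD+\cZ)+C(\eta)\iom uv$. Integrating in time and using \eqref{data} and \eqref{basic}, we find that
\begin{equation}\label{t2}
\frac12\int_0^t\cD\le2\eta\int_0^t(\cD+\cZ)+C(\eta).
\end{equation}
On the other hand, $\iom v_0|\na\ln v_0|^{2k}\le K^{2k+1}|\Om|$, so Lemma \ref{key} provides $c_1>0$, independent of $\eta$, such that
\begin{equation}\label{t3}
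\int_0^t\cZ\le c_1+c_1\int_0^t\cD.
\end{equation}
Here $\int_0^t\cD$ is finite by Lemma \ref{loc}. With $\eta:=\frac1{8(1+c_1)}$, \eqref{t2} and \eqref{t3} yield $\int_0^t(\cD+\cZ)\le C$. Then also $\int_0^t\cX\le C$, by \eqref{p1} and \eqref{basic}.
\end{proof}

\subsection{Uniform $L^\infty$ bounds}

\begin{Lemma}\label{inf}
For all $t\in(0,\Tm)$ we have $\|u(\cdot,t)\|_{L^\infty(\Om)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Om)}\le C$.
\end{Lemma}
\begin{proof}
Double integrals are taken over $\Om\times(0,\Tm)$. For $\kappa\ge K+1$ let
\[
w:=(u-\kappa)_+\qquad\text{and}\qquad\mu(\kappa):=\iint_{\{u>\kappa\}}v.
\]
Then $w(\cdot,0)=0$, and $\mu(\kappa)\le\mu_0:=K|\Om|$ by \eqref{basic}. On $\{u>\kappa\}$ we have $u^{m-1}\ge1$, $|f(u)|\le Cu^m$ and $w\le u\le u^m$. Testing the first equation by $w$ thus gives
\[
\frac d{dt}\iom w^2+\iom v|\na w|^2\le C\int_{\{u>\kappa\}}u^{2m}(1+z)v.
\]
On the same set $w^2(1+z)\le u^{2m}(1+z)\le(u+z)^{2m+1}$, and $3(2m+1)=k+1$ by our choice of $k$. H\"older's inequality and Lemma \ref{st} therefore show that
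\[
\sup_t\iom w^2+\iint\big(|\na w|^2+w^2(1+z)\big)v\le C\iint_{\{u>\kappa\}}(u+z)^{2m+1}v\le C\mu(\kappa)^{2/3}.
\]
By Lemma \ref{sob} with $a=b=2$, there is $c_2>0$ such that
\[
(\kappa'-\kappa)^4\mu(\kappa')\le\iint w^4v\le c_2\,\mu(\kappa)^{4/3}\qquad\text{whenever }\kappa'>\kappa\ge K+1.
\]
Define $d>0$ by $d^4=2^{16}c_2\mu_0^{1/3}$, and let $\kappa_i:=K+1+(1-2^{-i})d$. Induction gives $\mu(\kappa_i)\le2^{-12i}\mu_0$ for all $i\ge0$. Hence $\mu(K+1+d)=0$, and since $v>0$ this means that $u\le K+1+d$.

Finally, $uv$ is now bounded and $|\na v_0|\le K^2$. The bound for $\na v$ follows by applying \eqref{sg} to $v(\cdot,t)=e^{t\Delta}v_0-\int_0^te^{(t-s)\Delta}(uv)(\cdot,s)\,ds$.
\end{proof}

\section{Proof of Theorem \ref{th1} and Theorem \ref{th2}}
In this section constants may also depend on $f$, on the initial data and on the time interval considered.

\begin{Lemma}\label{reg}
We have $\Tm=\infty$, and with $C$ from Lemma \ref{inf},
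\begin{equation}\label{vlow}
v_\e(\cdot,t)\ge e^{-Ct}\min_{\bOm}v_0\qquad\text{for all }t>0.
\end{equation}
For $T>\tau>0$ there is $\theta\in(0,1)$ such that $(u_\e)$ and $(v_\e)$ are bounded in $C^{\theta,\theta/2}(\bOm\times[0,T])$ and $(v_\e)$ is bounded in $C^{2+\theta,1+\theta/2}(\bOm\times[\tau,T])$. If $u_0>0$ in $\bOm$, then in addition $(1/u_\e)$ is bounded in $L^\infty(\Om\times(0,T))$ and $(\na u_\e)$ is bounded in $C^{\theta,\theta/2}(\bOm\times[\tau,T])$.
\end{Lemma}
\begin{proof}
Let $T\le\Tm$ be finite and $0<\tau<T/2$. The comparison principle gives \eqref{vlow} for $t<\Tm$. Lemma \ref{inf} and \eqref{f} give $|f_\e(u_\e)|\le c\,u_\e^\sigma$. Since $\sigma\ge\frac{m-1}2$, (R1) applies to $u_\e$ with $\beta=m-1$, and it applies to $v_\e$ with $\beta=0$. Schauder estimates then bound $v_\e$ in $C^{2+\theta,1+\theta/2}(\bOm\times[\tau,T))$. All these bounds are independent of $\e$.

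Since $\sigma\ge1$, it follows that $|f_\e(u_\e)\na\cdot(v_\e\na v_\e)|\le c_3u_\e$ in $\Om\times(\tau,T)$, with $c_3$ independent of $\e$. In this cylinder we thus have $u_{\e t}\ge u_\e^{m-1}v_\e\Delta u_\e+b_\e\cdot\na u_\e-c_3u_\e$ with a smooth field $b_\e$, and comparison yields
\[
u_\e\ge e^{-c_3T}\min_{\bOm}u_\e(\cdot,\tau)>0\qquad\text{in }\bOm\times[\tau,T).
\]
Now (R2) gives a H\"older bound for $\na u_\e$ in $\bOm\times[2\tau,T)$, which depends on $\e$ only through a positive lower bound for $u_\e(\cdot,\tau)$. If $\Tm$ were finite, the choice $T=\Tm$ would contradict \eqref{ext}.

If $u_0>0$ in $\bOm$, the H\"older bound for $u_\e$ shows that $u_\e\ge\frac12\min u_0$ in $\bOm\times[0,\tau]$ for all $\e$, once $\tau$ is small. The last two estimates are then uniform in $\e$.
\end{proof}

\begin{Lemma}\label{lim}
Along some sequence $\e\searrow0$, $(u_\e,v_\e)$ converges locally uniformly in $\bOm\times[0,\infty)$ to a global weak solution $(u,v)$ of \eqref{s} which satisfies \eqref{bound}, $v>0$ and $v\in C^{2,1}(\bOm\times(0,\infty))$.
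\end{Lemma}
\begin{proof}
Lemma \ref{reg} and the Arzel\`a--Ascoli theorem give locally uniform convergence along a sequence, with $v_\e\to v$ also in $C^{2,1}_{loc}(\bOm\times(0,\infty))$. Then $f_\e(u_\e)\to f(u)$ locally uniformly, and $\na v_\e\to\na v$ pointwise and boundedly. Integration by parts shows that $(u_\e,v_\e)$ satisfies \eqref{w1} and \eqref{w2} with $f_\e$ and $u_0+\e$ in place of $f$ and $u_0$, and we pass to the limit by dominated convergence. Lemma \ref{inf} gives \eqref{bound}, and \eqref{vlow} gives $v>0$.
\end{proof}

It remains to consider positive data. For the prototypes $f(s)=s^\alpha$ and $f(s)=s(s+1)^{\alpha-1}$, the first paragraph of the next proof is sufficient. The rest serves only to cover functions $f$ whose derivative is merely continuous.

\begin{Lemma}\label{cl}
If $u_0>0$ in $\bOm$, then $u>0$ and $u\in C^{2,1}(\bOm\times(0,\infty))$, and $(u,v)$ solves \eqref{s} classically.
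\end{Lemma}
\begin{proof}
All bounds below are uniform in $\e$ and hold on $\bOm\times[\tau,T]$ for arbitrary $T>\tau>0$. With $A_\e:=u_\e^{m-1}v_\e$, the first equation reads
\begin{equation}\label{nd}
u_{\e t}-A_\e\Delta u_\e=\na A_\e\cdot\na u_\e-f_\e'(u_\e)v_\e\na u_\e\cdot\na v_\e-f_\e(u_\e)\na\cdot(v_\e\na v_\e)+\ell u_\e v_\e.
\end{equation}
By Lemma \ref{reg}, $A_\e$ is H\"older continuous and bounded away from zero, and the right-hand side is bounded. Hence $(u_\e)$ is bounded in $W^{2,1}_q$ for every $q<\infty$, and $u$ is a positive strong solution of the limit equation, with $\na u$ H\"older continuous and $\p_\nu u=0$. If $f'$ is locally H\"older continuous in $(0,\infty)$, Schauder theory completes the proof.

For general $f$ we differentiate \eqref{s1} in time. The second equation and $L^q$ estimates bound $\na v_{\e t}$ in every $L^q$, $q<\infty$. The function $w=u_{\e t}$ solves \eqref{lin} with
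\[
A=A_\e,\qquad F=A_{\e t}\na u_\e-(f_\e(u_\e)v_\e\na v_\e)_t,\qquad G=\ell(u_\e v_\e)_t,
\]
where $w,F,G$ are bounded in all these spaces. So (R3) gives a H\"older bound for $u_{\e t}$, and hence for $u_t$. Passing to the limit in \eqref{nd}, we see that for each $t\in[\tau,T]$
\begin{equation}\label{ell}
\Delta u=\gamma(u)\na u\cdot\na v+R\quad\text{in }\Om,\qquad\p_\nu u=\p_\nu v=0\quad\text{on }\p\Om,
\end{equation}
where $\gamma(s):=s^{1-m}f'(s)$ is continuous, $R$ is H\"older continuous in $\bOm\times[\tau,T]$, and $u(\cdot,t)$ is bounded in $W^{2,q}(\Om)$ for every $q<\infty$. This settles the case $n=1$.

For $n=2$ it suffices, by the continuity of $u$ and the Arzel\`a--Ascoli theorem, to show that the functions $D^2u(\cdot,t)$, $t\in[\tau,T]$, are bounded and equicontinuous in $\bOm$. Near a boundary point we flatten $\p\Om$ by a conformal map, which is a smooth diffeomorphism up to the boundary (\cite[Theorems 3.5 and 3.6]{Po}), and reflect evenly. This preserves the form of the equation in \eqref{ell}, the $W^{2,q}$ bounds for $u$ and $v$, and the H\"older bound for $R$. So we need only an interior estimate.

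Let $\p$ and $\bar\p$ be the Wirtinger derivatives, and put
\[
H:=\tfrac14\na u\cdot\na v,\qquad \widetilde H:=H\,\frac{\p u}{\bar\p u}\quad(\widetilde H:=0\text{ where }\na u=0).
\]
Then $\widetilde H=\na v\cdot\Psi(\na u)$, where $\Psi$ is homogeneous of degree one and smooth away from the origin, hence Lipschitz. Thus $H$ and $\widetilde H$ are bounded in $W^{1,q}$. Since $H\p u=\widetilde H\bar\p u$, the identity
\[
\p\big(\gamma(u)H\big)-\bar\p\big(\gamma(u)\widetilde H\big)=\gamma(u)\big(\p H-\bar\p\widetilde H\big)
\]
holds for smooth $\gamma$. By uniform approximation it holds for continuous $\gamma$ in the sense of distributions. As $\Delta=4\p\bar\p$, applying $\p$ to \eqref{ell} gives
\[
\bar\p\big(\p^2u-\gamma(u)\widetilde H\big)=\gamma(u)\big(\p H-\bar\p\widetilde H\big)+\tfrac14\p R.
\]
An $L^q$ solution of $\bar\p Q=g+\p R$, with $g\in L^q$, $q>2$, and $R$ H\"older continuous, obeys an interior H\"older estimate (\cite[Chapter 4]{AIM}). So $\p^2u-\gamma(u)\widetilde H$ is locally H\"older continuous, uniformly in $t$. Since $\gamma(u)\widetilde H$ and $\Delta u$ are bounded and equicontinuous, and $\p^2u$ and $\Delta u$ determine $D^2u$, the claim follows.
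\end{proof}

\noindent{\bf Proofs of Theorems \ref{th1} and \ref{th2}.} Lemma \ref{lim} provides a continuous global weak solution with $v>0$. It satisfies \eqref{bound} with the constant of Lemma \ref{inf}, which depends on the initial data only through $K$. By Lemma \ref{cl}, this solution is positive and classical if $u_0>0$ in $\bOm$. \qed

\end{document}
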